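\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}

\title{A Short Proof of the Differentiation Conditions\\ in Markets for Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When do competing sellers of predictions use the same model? \citet{DOZ} give a first-order and a second-order condition that any common interior model must satisfy. We give a short proof of their result. Maximizing a single quadratic turns the absence of a profitable deviation into an explicit inequality. The first-order condition holds because one side of this inequality is non-negative, and the second-order condition is its limit for small deviations. The inequality itself requires no smoothness, and it yields a necessary and sufficient condition for firms to choose the same model.
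\end{abstract}

\section{Introduction}

A buyer of predictions does not have to rely on one supplier. A lender can average several credit scores, and a retailer can average several demand forecasts. What a supplier can charge then depends on how its errors combine with those of its rivals, so even identical suppliers may prefer to build different models.

\citet{DOZ}, henceforth DOZ, formalize this idea. Their main general result on differentiation, Proposition~4 of their paper, gives two conditions that must hold if two firms choose the same model from the interior of a smooth family. We give a simpler proof of that result at full strength. We do not revisit their separate analysis of entry deterrence.

The original proof treats the consumer's optimal weight as a function of the deviating firm's model. It applies the envelope formula, differentiates a second time a payoff involving the lengths of two biases and the angle between them, and finds the derivative of the weight by implicit differentiation. We instead eliminate the weight at the start. Suppose both firms choose a model with variance $V_0$, bias function $b_0$, and squared bias $B_0=\|b_0\|^2$. Maximizing a quadratic shows that a deviation to a nearby model with characteristics $V$, $b$, and $B$ is unprofitable exactly when
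\[
(V+2B)-(V_0+2B_0)\;\ge\;\|b-b_0\|^2+\frac{2\langle b_0,\,b-b_0\rangle^2}{V_0}.
\]
The right-hand side is non-negative, so the common model locally minimizes $V+2B$. This gives the first condition of DOZ. Dividing by the squared size of the deviation and passing to the limit gives the second. Neither the payoff nor the weight is ever differentiated, and no result of DOZ is used.

Section~\ref{s:setup} describes the market. Section~\ref{s:diff} states the inequality and the conditions of DOZ, and Section~\ref{s:conclusion} concludes. Proofs are in Appendix~\ref{s:proofs}.

\paragraph{Related Literature}

The framework, the statement of Proposition~\ref{p:main}, and the approach of comparing marginal values across models are due to DOZ. Theirs is the only earlier proof that we know of. Our contribution is the inequality above and the route it gives to their conditions.

Two ingredients are standard. The first is optimizing the combination of two forecasts as a quadratic problem, which goes back to \citet{BG}. Relatedly, the term $\|b-b_0\|^2$ is the kind of gain from disagreement that appears in the ambiguity decomposition of \citet{KV}; see also \citet{Wood}. The second is that sellers facing one buyer with a submodular valuation earn their marginal values \citep*{BNP}. We prove the two-seller facts that we need directly.

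Other work studies different incentives for model providers. \citet{Feng} find that firms in a prediction contest prefer variance to bias. \citet{Goel} show that classification models must make similar mistakes if simple ensembles offer no arbitrage. Like us, they draw conclusions from the unprofitability of an ensemble, but they take the models in the market as given.

\section{Basic Setup}\label{s:setup}

We use the two-firm setting of DOZ, Section~3.2. A consumer wants to predict $y=f(x)+\epsilon$. The function $f$ and the covariates $x$ are random, and $\epsilon$ is independent noise with mean zero and variance $\sigma^2$. Firm $i\in\{1,2\}$ has a dataset $D^{(i)}$. Given $f$, the two datasets are identically distributed, independent of each other, and independent of $(x,\epsilon)$.

A model $M$ maps covariates and a dataset to a square-integrable prediction $M(x,D)$. For functions of $(f,x)$, write $\langle g,g'\rangle=\EE[gg']$ and $\|g\|^2=\EE[g^2]$. The bias function, squared bias, and variance of $M$ are
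\[
b=\EE[M(x,D)\mid f,x]-f(x),\qquad B=\|b\|^2,\qquad V=\EE\big[\mathrm{Var}(M(x,D)\mid f,x)\big].
\]

The firms first decide simultaneously whether to stay out, earning zero, or to enter with a model from a common set $\mathcal M$ at cost $c>0$. These choices are observed, and the entrants simultaneously post prices. Before $x$ and the data are realized, the consumer selects a set $P$ of firms to buy from and non-negative weights on their predictions that sum to one. Her payoff is $U(P)$ less her payments, where $-U(P)$ is the smallest mean squared error that such weights attain and $U(\emptyset)=\underline u$ is an outside option. Equilibrium means subgame perfect equilibrium.

Like DOZ, we assume \emph{decreasing marginal returns}. With two firms, this says that for every pair of models,
\begin{equation}\label{e:dmr}
U(\{1,2\})-U(\{2\})\le U(\{1\})-\underline u .
\end{equation}

Fix a model $M_0$ for firm 2, with characteristics $b_0$, $B_0$, and $V_0$. When firm 1 chooses $M$, its \emph{marginal value} is $m(M)=U(\{1,2\})-U(\{2\})$. We compare the two bias functions through
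\[
d=\|b-b_0\|^2\qquad\text{and}\qquad r=\langle b_0,\,b-b_0\rangle .
\]
Expanding $\|b_0+(b-b_0)\|^2$ gives
\begin{equation}\label{e:B}
B-B_0=2r+d .
\end{equation}
A preliminary lemma expresses the marginal value in these terms.

\begin{lemma}\label{l:value}
For every model $M$,
\[
m(M)=\max_{w\in[0,1]}\big\{2w(V_0-r)-w^2(V+V_0+d)\big\}.
\]
In particular, $m(M_0)=V_0/2$.
\end{lemma}

The expression in braces is the reduction in error from moving weight $w$ to firm 1.

\section{Model Differentiation}\label{s:diff}

We first give an exact condition for both firms to choose $M_0$, and then specialize it to smooth families of models.

\subsection{An Exact Condition}

A firm can always secure its marginal value, and it cannot charge more when both models are sold. This removes prices from the problem.

\begin{lemma}\label{l:prices}
Both firms choose $M_0$ in some equilibrium if and only if $V_0\ge 2c$ and $m(M)\le V_0/2$ for all $M\in\mathcal M$.
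\end{lemma}

Carrying out the maximization in Lemma~\ref{l:value} now gives our key inequality.

\begin{proposition}\label{p:exact}
Both firms choose $M_0$ in some equilibrium if and only if $V_0\ge2c$ and every $M\in\mathcal M$ with $r<V_0$ satisfies
\begin{equation}\label{e:key}
(V+2B)-(V_0+2B_0)\;\ge\; d+\frac{2r^2}{V_0}.
\end{equation}
\end{proposition}

Models with $r\ge V_0$ are exempt because they add nothing to $M_0$ at any non-negative weight. The left-hand side of \eqref{e:key} is twice the increase in error if \emph{both} firms switched to $M$. The right-hand side collects two advantages of switching alone. The term $d$ arises because unequal biases partly offset each other. The term $2r^2/V_0$ arises because the consumer can adjust her weights.

\subsection{First- and Second-Order Conditions}

Now let $\mathcal M$ contain a family $\{M(t)\}_{t\in(\underline t,\overline t)}$ with bias functions $b_t$, squared biases $B(t)$, and variances $V(t)$. Fix $t_0\in(\underline t,\overline t)$, and let $\theta(t)\in[0,\pi]$ be the angle between $b_t$ and $b_{t_0}$. Because this angle is non-negative, it has a kink at $t_0$ if the bias rotates at a non-zero rate. We therefore read the squared derivative as
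\[
\theta'(t_0)^2=\lim_{t\to t_0}\frac{\theta(t)^2}{(t-t_0)^2},
\]
which agrees with the usual meaning whenever $\theta$, or a signed version of it, is differentiable.

We assume only that the terms in the next statement are defined: $V$ and $B$ are twice differentiable at $t_0$, $B(t_0)>0$, and the limit above exists and is finite.\footnote{DOZ assume that $V(t)$ and $b_t$ are twice differentiable. If $b_t$ is twice differentiable in mean square, then $B$ is twice differentiable, and the limit exists by \eqref{e:cos} below because $d/(t-t_0)^2$ converges. The inequality $V(t_0)>0$ follows from Lemma~\ref{l:prices}. If $B(t_0)=0$, then \eqref{e:soc} is undefined, but \eqref{e:foc} still holds by Corollary~\ref{c:global}.}

\begin{proposition}[DOZ, Proposition 4]\label{p:main}
If $M(t_0)$ is the choice of both firms in an equilibrium, then
\begin{equation}\label{e:foc}
V'(t_0)+2B'(t_0)=0
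\end{equation}
and
\begin{equation}\label{e:soc}
-\frac14V''(t_0)-\frac12B''(t_0)+B'(t_0)^2\left(\frac1{8B(t_0)}+\frac1{4V(t_0)}\right)+\frac{B(t_0)}2\,\theta'(t_0)^2\le0 .
\end{equation}
\end{proposition}

Each term of \eqref{e:soc} comes from a term of \eqref{e:key}. The second derivatives come from the left-hand side. The distance $d$ splits into a change in the length of the bias, which gives $B'^2/(8B)$, and a change in its direction, which gives $B\theta'^2/2$. The reweighting term gives $B'^2/(4V)$.

\medskip

The same calculation also has global implications, which are not needed for Proposition~\ref{p:main}.

\begin{corollary}\label{c:global}
If both firms choose $M_0$ in an equilibrium, then $M_0$ minimizes $V+2B$ over all of $\mathcal M$, and every other minimizer has the same bias function and variance.
\end{corollary}

So there is essentially one candidate for a common model, and Proposition~\ref{p:exact} decides whether it is an equilibrium. We illustrate with the forecasting problem in Example~1 of DOZ.

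\begin{example}\upshape
Let $f$ be a constant $\mu\sim\mathcal N(0,\nu^2)$. Each firm sees one signal $\mu+\epsilon_i$, and model $t\in[0,1]$ predicts $t$ times the signal. Then $b_t=-(1-t)\mu$ and $V(t)=t^2\sigma^2$, so the candidate is $t_0=2\nu^2/(\sigma^2+2\nu^2)$. With $h=t-t_0$, we have $d=\nu^2h^2$ and $r=-t_0\sigma^2h/2$. The left-hand side of \eqref{e:key} is $(\sigma^2+2\nu^2)h^2$, and the right-hand side is half of that. Hence the firms choose a common model in some equilibrium if and only if $t_0^2\sigma^2\ge2c$.
\end{example}

\section{Conclusion}\label{s:conclusion}

The differentiation conditions of DOZ are the first- and second-order consequences of one inequality. That inequality comes from maximizing a quadratic in the consumer's weight. Because it is exact, it also applies to discrete sets of models and to large deviations, and it can be used to verify an equilibrium as well as to rule one out.

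\appendix

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:value}}

\begin{proof}
Given $(f,x)$, the two predictions and $\epsilon$ are independent. The mean squared error with weight $w$ on firm 1 is therefore
\[
L(w)=\|b_0+w(b-b_0)\|^2+w^2V+(1-w)^2V_0+\sigma^2 .
\]
Hence $L(0)-L(w)=2w(V_0-r)-w^2(V+V_0+d)$, and $m(M)$ is the maximum of this difference. For $M=M_0$ the difference is $2w(1-w)V_0$, with maximum $V_0/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:prices}}

\begin{proof}
Suppose both firms choose $M_0$ in an equilibrium. Each firm's revenue is at least $c>0$, since it could stay out. In pure strategies both models are therefore sold, so firm 1's revenue is at most $m(M_0)=V_0/2$: at a higher price the consumer would drop its model. (Appendix~\ref{s:mixed} gives the same bound when prices or purchases are randomized.) In particular, $V_0\ge2c$.

If firm 1 switches to $M$, then by \eqref{e:dmr} adding its model to any bundle without it raises $U$ by at least $m(M)$. It thus sells at every price below $m(M)$, whatever firm 2 charges. The switch cannot be profitable, so $m(M)\le V_0/2$.

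The converse is not needed for Proposition~\ref{p:main}. To prove it, let each firm charge its marginal value after any pair of models. The three non-empty bundles then all give the consumer $U(\{1\})+U(\{2\})-U(\{1,2\})$, which is at least $\underline u$ by \eqref{e:dmr}. Let her buy both. A firm that raised its price would lose its sale, and one that lowered it would earn less. Let a lone entrant $i$ sell at price $U(\{i\})-\underline u$. With these continuations, a firm facing $M_0$ earns $m(M)-c$ from model $M$ and zero from staying out. The stated conditions make $M_0$ a best response.
\end{proof}

\subsection{Proof of Proposition~\ref{p:exact}}

\begin{proof}
By Lemma~\ref{l:prices}, we may assume $V_0\geq 2c>0$ and ask when $m(M)\le V_0/2$. Put $a=V_0-r$ and $S=V+V_0+d$, so that $m(M)=\max_{w\in[0,1]}\{2aw-Sw^2\}$. By \eqref{e:B},
\[
S-\frac{2a^2}{V_0}=V-V_0+4r+d-\frac{2r^2}{V_0}=(V+2B)-(V_0+2B_0)-d-\frac{2r^2}{V_0}.
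\]
Thus \eqref{e:key} says precisely that $a^2/S\le V_0/2$.

If $0<a\le S$, the maximum is attained at $w=a/S$ and $m(M)=a^2/S$, so $m(M)\le V_0/2$ is equivalent to \eqref{e:key}. If $a>S$, then $m(M)=2a-S$ and $a^2/S$ both exceed $S\ge V_0$, so both conditions fail. If $a\le0$, that is, $r\ge V_0$, then $m(M)=0$ and $M$ imposes no restriction.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

\begin{proof}
Take $M_0=M(t_0)$ and $M=M(t)$, and write $h=t-t_0$. All derivatives are evaluated at $t_0$. By the law of cosines,
\begin{equation}\label{e:cos}
d=\Big(\sqrt{B(t)}-\sqrt{B_0}\Big)^2+4\sqrt{B(t)B_0}\,\sin^2\frac{\theta(t)}2 .
\end{equation}
Using this and then \eqref{e:B}, as $h\to0$ we have
\[
\frac{d}{h^2}\to\frac{B'^2}{4B_0}+B_0\theta'^2
\qquad\text{and}\qquad
\frac rh\to\frac{B'}2 .
\]
In particular $r<V_0$ for small $h$, so \eqref{e:key} holds. Its right-hand side is non-negative, so $t_0$ is a local minimum of $V+2B$. This proves \eqref{e:foc}. By Taylor's theorem, the left-hand side of \eqref{e:key} is then $\frac12(V''+2B'')h^2+o(h^2)$. Dividing \eqref{e:key} by $2h^2$ and letting $h\to0$ gives
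\[
\frac{V''}4+\frac{B''}2\;\ge\;\frac{B'^2}{8B_0}+\frac{B_0}2\,\theta'^2+\frac{B'^2}{4V_0},
\]
which is \eqref{e:soc}.
\end{proof}

\subsection{Proof of Corollary~\ref{c:global}}

\begin{proof}
Taking $w=1/2$ in Lemma~\ref{l:value} and using $m(M)\le V_0/2$ gives $V-V_0+4r+d\ge0$. By \eqref{e:B}, this says $(V+2B)-(V_0+2B_0)\ge d$ for every $M\in\mathcal M$. So $M_0$ is a minimizer. Any other minimizer has $d=0$, hence $b=b_0$ almost surely and $V=V_0$.
\end{proof}

\subsection{Randomized Prices and Purchases}\label{s:mixed}

For completeness, we check by the usual Bertrand argument that the expected revenues $R_1$ and $R_2$ after $(M_0,M_0)$ are at most $V_0/2$ in mixed equilibria as well. Let $v=U(\{1\})-\underline u$. A model priced above $V_0/2$ can only be sold alone, and only if its price is at most $v$ and at most the rival's price. A model priced strictly below both $v$ and the rival's price is always sold.

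Suppose that $R_1\ge R_2$ and $R_1>V_0/2$. Almost every price that firm 1 uses earns $R_1$, and so lies in $[R_1,v]$. By undercutting, firm 2 can earn any amount below $R_1$. Hence $R_2=R_1$, and firm 2's prices also lie in $[R_1,v]$ almost surely.

Let $\bar p$ be the highest point in the union of the two supports. A firm whose support contains $\bar p$ earns $R_1$ at prices equal or arbitrarily close to $\bar p$. At these prices it sells with probability at least $R_1/v$, so its rival has an atom at $\bar p$. Reversing the roles shows that both firms have one. At the tie $(\bar p,\bar p)$, some firm sells with probability at most $1/2$. That firm would nearly double its revenue by charging slightly less than $\bar p$, a contradiction.

\end{document}
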